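\documentclass{scrarticle}

\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
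\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\br}{\operatorname{br}}

\numberwithin{equation}{section}

\title{Direct images of uniformizable Anderson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\textsc{Abstract}\end{center}
B\"ockle and Pink attached to a family of $t$-motives its cohomology with compact support, which is again a Frobenius module. We determine the uniformizable families whose cohomology is uniformizable on every variety mapping to the base: they are those with virtually unipotent monodromy. In particular, direct images do not preserve uniformizability, even along smooth projective curves. We also prove that every effective $t$-motive is a direct summand of the cohomology of a tensor product of rank two Drinfeld modules over an affine space. Both results are obtained by prescribing Hasse--Witt operators.

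\tableofcontents

\section{Introduction}
Let $Y$ be a smooth projective complex variety and let $(\mathcal{V},\nabla)$ be the relative de Rham cohomology of a smooth projective family over $Y$. The fibres of $\mathcal{V}$ have Betti lattices, which form a local system $\mathbb{V}$. The cohomology of $Y$ with coefficients in $\mathcal{V}$ has a Betti lattice in turn, since the groups $H^i(Y^{\an},\mathbb{V})$ are finitely generated and
\begin{equation}\label{eq:classical}
H^i(Y^{\an},\mathbb{V})\otimes_{\bZ}\mathbb{C}\cong H^i_{\mathrm{dR}}(Y,\mathcal{V});
\end{equation}
\emph{e.g.} \cite{deligne}. This is what allows one to speak of the periods of the cohomology of a family.

In this paper we decide to what extent \eqref{eq:classical} survives in function field arithmetic. Let $\bF$ be a finite field of characteristic $p$ with $q$ elements, let $A:=\bF[t]$, and let $\CI$ be a completed algebraic closure of $\bF(\!(1/\theta)\!)$, seen as an $A$-algebra via $t\mapsto\theta$. Motives are replaced by Anderson's $t$-motives \cite{anderson}, which are certain $\CI[t]$-modules $N$ with a Frobenius-semilinear operator $\tau$. The Betti realization of $N$ is the $A$-module
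\[
\bigl(N\otimes_{\CI[t]}\CI\langle t\rangle\bigr)^{\tau},
\]
and $N$ is \emph{uniformizable} when this module has full rank. Motives of Drinfeld modules are uniformizable, but some pure $t$-motives are not (see \cite[\S 2.2]{anderson} and \cite[\S 7]{bockle-hartl}). Families of $t$-motives are instances of $\tau$-sheaves, and B\"ockle and Pink \cite{bockle-pink} constructed functors $R^if_!$ on $\tau$-sheaves modulo nilpotent ones, that is, on \emph{crystals}.

Since $t$-motives are defined by semilinear algebra and not by geometry, two problems arise. Which $t$-motives occur in the cohomology of families built from Drinfeld modules? Is the cohomology of a uniformizable family uniformizable? The principal known example is due to B\"ockle, whose Eichler--Shimura isomorphism \cite{bockle-es} describes Drinfeld cusp forms through the Betti realization of the cohomology of Drinfeld modular curves. These crystals are uniformizable, and their eigenforms give rise to Hecke characters \cite{bockle-hecke}. B\"ockle and Hartl \cite{bockle-hartl} developed the general theory of uniformizable families, and in particular constructed their Betti local systems. We are not aware of a general result, or of a formal conjecture, on either problem.

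The answer to the first problem is that all effective $t$-motives occur (see Theorem~\ref{thm:realization}).
\begin{Theorem*}
Let $R$ be a noetherian $A$-algebra and let $N$ be a $\tau$-sheaf on $\Spec R$ which is projective over $R[t]$. There are an affine space $f:\bA^n_R\to\Spec R$ and a tensor product $M$ of motives of rank two Drinfeld modules over $\bA^n_R$ such that $R^if_!M=0$ for $i\neq n$, and such that $N$ is a direct summand of the crystal $R^nf_!M$. If $R$ contains $\bF_{q^3}$, one can arrange that $R^nf_!M\cong N^{\oplus 3}$.
\end{Theorem*}
Take $R=\CI$ and let $N$ be pure and not uniformizable. We obtain a uniformizable family whose cohomology is a pure $t$-motive which is not uniformizable. The second problem therefore has a negative answer.

One might still hope for a positive answer for proper bases, or for a large class of families. Our main theorem rules this out. By a \emph{variety} we mean a separated scheme of finite type over $\CI$. A uniformizable $\tau$-sheaf $M$ of rank $r$ on a connected variety $X$ has a Betti monodromy group $\Gamma_M\subset\GL_r(A)$. We call it \emph{virtually unipotent} if some subgroup of finite index consists of unipotent matrices. Given $Y\to X$, we write $H^i_c(Y,M)$ for the cohomology of the pullback of $M$. Uniformizability for such crystals is defined in Subsection~\ref{subsec:uniformizable}.

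\begin{Theorem}\label{thm:main}
Let $X$ be a normal connected variety and let $M$ be a uniformizable $\tau$-sheaf on $X$. The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item\label{item:all} $H^i_c(Y,M)$ is uniformizable for every variety $Y$ over $X$ and every $i$;
\item\label{item:curves} $H^1_c(Y,M)$ is uniformizable for every smooth connected curve $Y$ over $X$;
\item\label{item:unipotent} $\Gamma_M$ is virtually unipotent.
\end{enumerate}
If $X$ is proper, it suffices to consider projective curves in \ref{item:curves}.
\end{Theorem}

For Drinfeld modules, the criterion takes the following form.

\begin{Corollary}\label{cor:drinfeld}
The motive of a Drinfeld module over a normal connected variety satisfies the conditions of Theorem~\ref{thm:main} if and only if the Drinfeld module is isotrivial.
\end{Corollary}

Applied to modular curves of $\mathcal{D}$-elliptic sheaves, our method shows that both the comparison and the finite generation in \eqref{eq:classical} fail on smooth projective curves.

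\begin{Corollary}\label{cor:projective}
There is a smooth projective curve $Y$ over $\CI$ with a uniformizable family $M$ of $t$-motives of rank $4$ such that $H^1(Y,M)$ is not uniformizable, and such that the \'etale cohomology of $Y^{\an}$ with coefficients in the Betti local system of $M$ is not finitely generated over $A$.
\end{Corollary}

To prove Theorem~\ref{thm:main} we exhibit an algebraic obstruction. If the cohomology of $M$ is uniformizable, then the equivariant Euler characteristic of $M$ modulo a prime $\fp$ of $A$ does not depend on $\fp$. It is well known that Euler characteristics of $p$-torsion sheaves in characteristic $p$ are not determined by local data, and that non-ordinary covers are responsible for this \cite{pink,miller}. Such covers were constructed by Raynaud using his theta divisor \cite{raynaud}. We need to choose which isotypic components are non-ordinary, and we do so by showing that \emph{every} semilinear operator is the Hasse--Witt operator of a Kummer cover of large degree. These covers have auxiliary ramification, so there is no conflict with \cite{bockle-es}.

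Section~\ref{sec:generalities} reviews crystals and uniformizability, and contains the proof of the realization theorem. Section~\ref{sec:euler} deals with Hasse--Witt operators and Euler characteristics. Theorem~\ref{thm:main} and Corollary~\ref{cor:drinfeld} are proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:projective} in Section~\ref{sec:projective}.

\section{Generalities on crystals}\label{sec:generalities}
\subsection{Recollection}
Let $X$ be a noetherian separated $\bF$-scheme. We write $\sigma$, or $h\mapsto h^{(1)}$, for the endomorphism of $\cO_X[t]$ which fixes $t$ and raises sections of $\cO_X$ to the $q$th power. A \emph{$\tau$-sheaf on $X$} is a coherent sheaf $M$ on $X\times_{\bF}\Spec A$ with a $\sigma$-semilinear endomorphism $\tau$. It is \emph{nilpotent} if $\tau$ is. A \emph{nil-isomorphism} is a morphism with nilpotent kernel and cokernel, and the category of \emph{crystals} is obtained by inverting nil-isomorphisms. A $\tau$-sheaf on the spectrum of a field is called a \emph{$\tau$-module}.

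Let $f:X\to S$ be separated and of finite type. When $S=\Spec\CI$, we write $H^i_c(X,M)$ for $R^if_!M$. We use the following facts from \cite{bockle-pink}; for the last one, see also \cite{katz-sga}.
\begin{enumerate}[label=$(\mathrm{Coh})_{\arabic*}$,leftmargin=*]
\item\label{item:compute} Let $X\subset\bar{X}$ be an open immersion into a proper $S$-scheme. Then $M$ extends to a $\tau$-sheaf $\bar{M}$ on $\bar{X}$ whose restriction to $\bar{X}\setminus X$ is nilpotent. For any such extension, the crystal $R^if_!M$ is represented by the $i$th coherent direct image of $\bar{M}$.
\item\label{item:exact} Short exact sequences of crystals give long exact sequences for the $R^if_!$, and so does a decomposition of $X$ into an open subscheme and its complement. If $\pi$ is finite, then $R^i(f\pi)_!=R^if_!\,\pi_*$.
\item\label{item:artin-schreier} Let $\cF$ be a coherent sheaf on a proper variety $Z$ with a $Q$-linear endomorphism $\tau$, where $Q$ is a power of $p$. The \'etale sheaf $\cF^{\tau}$ of fixed sections is constructible, its stalk at $z\in Z(\CI)$ is $(\cF|_z)^{\tau}$, and $H^i(Z,\cF^{\tau})=H^i(Z,\cF)^{\tau}$.
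\end{enumerate}

\begin{Notation}[Stable dimension]
Let $P$ be a finite-dimensional vector space with an operator $\tau$ which is semilinear for an automorphism of the ground field. Then $P$ is the direct sum of a nilpotent part and of a \emph{stable part} on which $\tau$ is bijective. We write $\sd P$ for the dimension of the latter. It is additive in exact sequences. If the ground field is algebraically closed and $\tau$ is $q$-linear, then $1-\tau$ is surjective and the stable part is obtained from $P^{\tau}$ by extension of scalars.
\end{Notation}

\subsection{Uniformizable crystals}\label{subsec:uniformizable}
Let $C$ be a complete algebraically closed extension of $\CI$ and let $\bT:=C\langle t\rangle$ be the Tate algebra. It is a principal ideal domain, flat over $C[t]$, on which $\sigma$ is bijective. For a finitely generated $\bT$-module $\cN$ with a $\sigma$-semilinear operator $\tau$, define its \emph{stable rank} and its \emph{Betti rank} by
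\[
\sr\cN:=\sd(\cN\otimes_{\bT}\Frac\bT),\qquad \br\cN:=\operatorname{rank}_A\cN^{\tau}.
\]
For a $\tau$-module $N$ over $C$, we apply these definitions to $N_{\bT}:=N\otimes_{C[t]}\bT$.

\begin{Definition}[Uniformizability]
A $\tau$-module $N$ over $C$ is \emph{uniformizable} if $\br N=\sr N$.
\end{Definition}

For a $t$-motive, $\sr N$ is the rank of $N$ and this is the usual notion \cite{anderson,hartl-juschka}. By part \ref{item:serre} of the next lemma, uniformizability only depends on the crystal defined by $N$.

\begin{Lemma}\label{lem:uniformizable}
Let $N$ be a $\tau$-module over $C$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{item:filtration} We have $\br N\leq\sr N$. Equality holds if and only if $N_{\bT}$ has a finite filtration by $\tau$-stable submodules, each graded piece of which is isomorphic to $(\bT,\sigma)$, is finite-dimensional over $C$, or is nilpotent.
\item\label{item:serre} Submodules, quotients and extensions of uniformizable $\tau$-modules are uniformizable, and so are nilpotent $\tau$-modules.
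\item\label{item:iterate} If $N$ is uniformizable, it remains so when $(\bF,\tau)$ is replaced by $(\bF_{q^m},\tau^m)$.
\item\label{item:fibre} If $N$ is uniformizable and $\zeta\in\bF$, then
\[
\sd\operatorname{coker}(t-\zeta\mid N)-\sd\ker(t-\zeta\mid N)=\sr N.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
In a vector space with a semilinear operator, fixed vectors which are independent over the fixed field are linearly independent, as one sees by applying the operator to a shortest relation. The fixed field of $\sigma$ in $\Frac\bT$ is $\bF(t)$ \cite[Lemma~3.3.2]{papanikolas}, and the torsion of $N_{\bT}$ contains finitely many fixed vectors. Hence $N_{\bT}$ contains a copy of $(\bT,\sigma)^{\br N}$, and $\br N\leq\sr N$. If equality holds, the quotient $\cN$ of $N_{\bT}$ by this copy has stable rank zero. For large $k$ the submodule $\tau^k\cN$ is then torsion, hence finite-dimensional over $C$, and $\cN/\tau^k\cN$ is nilpotent. Conversely, on each of the three kinds of pieces we have $\br=\sr$ and $1-\tau$ is surjective. Thus $\br$ is additive along such a filtration, which proves \ref{item:filtration}.

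Part \ref{item:iterate} and the assertions on extensions and nilpotent modules follow from \ref{item:filtration}. If $0\to N'\to N\to N''\to0$ is exact and $N$ is uniformizable, then
\[
\sr N=\br N\leq\br N'+\br N''\leq\sr N'+\sr N''=\sr N,
\]
which completes the proof of \ref{item:serre}. The left-hand side in \ref{item:fibre} does not change when $N$ is replaced by $N_{\bT}$, and it is additive by the snake lemma. It equals $1$ on $(\bT,\sigma)$ and $0$ on the two other kinds of pieces.
\end{proof}

A $\tau$-sheaf $M$ on a variety $X$ is called \emph{uniformizable} if it is locally free, say of rank $r$, and if $\br M_x=r$ for every $C$ as above and every $x\in X(C)$. It is equivalent to ask that each $(M_x)_{\bT}$ has a basis of fixed vectors \cite[\S 4]{bockle-hartl}. For a nonzero ideal $\fa\subset A$, the \'etale sheaf
\[
V_{\fa}:=(M/\fa M)^{\tau}
\]
is then a local system of free $A/\fa$-modules of rank $r$ on $X$. By \cite[\S 5]{bockle-hartl}, the fixed sections of $M$ over $X^{\an}\times\{|t|\leq1\}$ form an \'etale local system $\Lambda_M$ of free $A$-modules of rank $r$ on $X^{\an}$, with $\Lambda_M/\fa=V_{\fa}^{\an}$. This is the \emph{Betti local system}. If $X$ is connected, $\Gamma_M\subset\GL_r(A)$ denotes its monodromy group.

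A finite \'etale cover of $X$ is connected if and only if its analytification is. Therefore the image of $\Gamma_M$ in $\GL_r(A/\fa)$ is the monodromy group of $V_{\fa}$. In particular, the closure of $\Gamma_M$ in $\GL_r(\bF[\![t]\!])$ is the monodromy group of the Tate module $\varprojlim_n V_{(t^n)}$.

\subsection{Realization theorem}
Let $R$ be a noetherian $A$-algebra and let $\theta$ be the image of $t$ in $R$. We first recall how direct images along an affine space are computed. The formula is the classical one for the Hasse--Witt matrix of a hypersurface \cite[\S 2.3]{katz}, and its dual form underlies Anderson's trace formula \cite{anderson-trace}. We write $\mathbf{1}:=(1,\ldots,1)$.

\begin{Lemma}\label{lem:affine-space}
Let $E$ be a finite free $R[t]$-module and let $M=E[x_1,\ldots,x_n]$ be a $\tau$-sheaf on $f:\bA^n_R\to\Spec R$. For $v\in E$, write $\tau v=\sum_{\nu}x^{\nu}v_{\nu}$ with $v_{\nu}\in E$. Then $R^if_!M=0$ for $i\neq n$. For every large $c$, the crystal $R^nf_!M$ is represented by $\bigoplus_{\alpha\in\{0,\ldots,c\}^n}[\alpha]E$, with
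\begin{equation}\label{eq:hasse-witt}
\tau([\alpha]v)=\sum_{\nu}\bigl[q\alpha+(q-1)\mathbf{1}-\nu\bigr]v_{\nu},
\end{equation}
where $[\beta]:=0$ for $\beta\notin\{0,\ldots,c\}^n$.
\end{Lemma}
\begin{proof}
Let $D$ be the boundary divisor of $\bA^n_R$ in $(\bP^1_R)^n$. For large $c$, the operator $\tau$ maps $\bar{M}:=E\otimes\cO(-(c+2)D)$ into $\bar{M}(-D)$, so that \ref{item:compute} applies. The cohomology of $\cO(-(c+2)D)$ is concentrated in degree $n$. It is the quotient of $R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by the monomials having an exponent which is $\geq0$ or $\leq-c-2$. It remains to put $[\alpha]:=x^{-\alpha-\mathbf{1}}$.
\end{proof}

Given a polynomial $g$ over $R$, let $M(g)$ be the motive of the rank two Drinfeld module $t\mapsto\theta-g\tau+\tau^2$. It has a basis $(u_0,u_1)$ with
\[
\tau u_0=u_1,\qquad \tau u_1=(t-\theta)u_0+gu_1.
\]

\begin{Construction}\label{cons:family}
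Let $N=R[t]^e$ be a $\tau$-sheaf on $\Spec R$, with $e\geq1$, and let $m\geq3$. Write $\tau^m(v)=\Psi v^{(m)}$ and expand
\[
\Psi=\sum_{j=0}^{k}(t-\theta^q)^j\Psi_j,\qquad \Psi_j\in\mathrm{Mat}_e(R),\quad k\geq1.
\]
For $0\leq j\leq k$, consider the monomial $\mu_j:=x_1\cdots x_j\cdot(x_1\cdots x_k)^{q-2}$. Put $d:=me$ and $P:=\bigoplus_{s\in\bZ/m}R^e=R^d$. Let $B\in\mathrm{Mat}_d(R[x_1,\ldots,x_k])$ be the block matrix which maps the summand of degree $s$ to the summand of degree $s+1$ by
\[
\mu_0\cdot\mathrm{id}\quad(0\leq s\leq m-3),\qquad \sum_j\mu_j\cdot\mathrm{id}\quad(s=m-2),\qquad \sum_j\mu_j\Psi_j\quad(s=m-1).
\]
On the affine space of dimension $n:=k+d$ with coordinates $x_1,\ldots,x_k,z_1,\ldots,z_d$, we set
\[
h:=(z_1\cdots z_d)^{q-1}\sum_{a,b}B_{ba}\frac{z_a^q}{z_b},\qquad M:=M(h)\otimes M(x_1)\otimes\cdots\otimes M(x_k).
\]
Note that $h$ is a polynomial, homogeneous of degree $(q-1)(d+1)$ in the variables $z$.
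\end{Construction}

We denote by $N^{[m]}$ the $\tau$-sheaf $\bigoplus_{s\in\bZ/m}N$ in which $\tau$ maps the $s$th copy to the $(s+1)$st one through the operator $\tau$ of $N$.

\begin{Theorem}[Realization theorem]\label{thm:realization}
In the setting of Construction~\ref{cons:family}, we have $R^if_!M=0$ for $i\neq n$ and $R^nf_!M\cong N^{[m]}$ as crystals.
\end{Theorem}
\begin{proof}
Let $H$ be the module given by Lemma~\ref{lem:affine-space}. We write its indices as $\alpha=(\alpha',\alpha'')$, according to the variables $x$ and $z$. We denote by $\beta$ an index occurring on the right of \eqref{eq:hasse-witt}, and by $|\cdot|$ the sum of the coordinates.

We first eliminate the variables $z$. The terms of \eqref{eq:hasse-witt} which do not involve $h$ satisfy $|\beta''|=q|\alpha''|+(q-1)d$. Those which do satisfy $|\beta''|=q|\alpha''|-(q-1)$. In both cases $|\beta''|>|\alpha''|$ as soon as $|\alpha''|\geq2$. The indices with $|\alpha''|\geq2$ therefore span a nilpotent submodule, by which we divide. Since $d\geq2$, only the terms involving $h$ survive in the quotient, and they vanish when $\alpha''=0$. The image of $\tau$ on the quotient thus lies in the span $H_1$ of the vectors with $|\alpha''|=1$ whose first tensor factor is $u_1$. So $H\cong H_1$ as crystals.

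Let $\epsilon_1,\ldots,\epsilon_d$ be the standard basis of $\bZ^d$. If $\alpha''=\epsilon_{a'}$, the summand of $h$ indexed by $(a,b)$ gives $\beta''=q\epsilon_{a'}-q\epsilon_a+\epsilon_b$. This has a negative coordinate unless $a=a'$, in which case $\beta''=\epsilon_b$. Consequently, $H_1$ is the module that \eqref{eq:hasse-witt} attaches to the $\tau$-sheaf
\[
(P[x,t],B\sigma)\otimes M(x_1)\otimes\cdots\otimes M(x_k)
\]
on $\bA^k_R$. It is graded by $\bZ/m$, and $\tau$ has degree one.

We next eliminate the variables $x$. The exponents in \eqref{eq:hasse-witt} now satisfy $\nu_i\leq q$, and even $\nu_i\leq q-1$ on the part of degree $0$. If $\alpha'_i\geq1$, it follows that $\beta'_i\geq\alpha'_i$, with strict inequality in degree $0$. The indices $\alpha'\neq0$ thus span a nilpotent submodule. On the quotient $H_2$, the operator $\tau$ is obtained by extracting the coefficient of $(x_1\cdots x_k)^{q-1}$.

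For $J\subset\{1,\ldots,k\}$, let $u_J$ be the tensor whose $i$th factor is $u_0$ if $i\in J$, and $u_1$ otherwise. In $M(x_1)\otimes\cdots\otimes M(x_k)$ we have
\[
\tau u_J=\sum_{J'\cap J=\emptyset}(t-\theta)^{\#J'}\Bigl(\prod_{i\notin J\cup J'}x_i\Bigr)u_{J'}.
\]
After multiplication by $\mu_j$, the term indexed by $J'$ contributes to the extracted coefficient exactly when $J\cup J'=\{1,\ldots,j\}$. Let $v\in R[t]^e$ be placed in degree $0$. Then $\tau(vu_J)=0$ in $H_2$ for $J\neq\emptyset$, whereas
\begin{align*}
\tau^{m-2}(vu_{\emptyset})&=v^{(m-2)}u_{\emptyset},\\
\tau^{m-1}(vu_{\emptyset})&=\sum_j(t-\theta)^jv^{(m-1)}u_{\{1,\ldots,j\}},\\
\tau^{m}(vu_{\emptyset})&=\sum_{j\leq j'}(t-\theta^q)^j(t-\theta)^{j'-j}\Psi_{j'}v^{(m)}u_{\{j+1,\ldots,j'\}}.
\end{align*}
The coefficient of $u_{\emptyset}$ in the last line is $\Psi v^{(m)}$. Hence, on the part $H_2^0$ of degree $0$, taking the coefficient of $u_{\emptyset}$ defines a surjection $H_2^0\to N$ which commutes with $\tau^m$ and whose kernel is killed by $\tau$.

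Finally, for a module $E$ with a $\sigma^m$-semilinear operator, let $I(E):=\bigoplus_{s=0}^{m-1}\sigma^{s*}E$. Here $\tau$ maps each summand to the next one canonically, and the last one to $E$ by the given operator. The powers of $\tau$ and the above surjection give graded morphisms
\[
H_2\longleftarrow I(H_2^0)\longrightarrow I(N)\longrightarrow N^{[m]}.
\]
The operator $\tau^m$ is nilpotent on the degree $0$ parts of their kernels and cokernels. As $\tau$ has degree one, all three are nil-isomorphisms.
\end{proof}

The statement in the introduction follows. A projective $N$ becomes free after adding a summand on which $\tau=0$, and this does not change the crystal. The diagonal $N\to N^{[m]}$ followed by the sum $N^{[m]}\to N$ is multiplication by $m$, so $N$ is a direct summand if we choose $m$ prime to $p$. If $R\supset\bF_{q^m}$, the morphisms $v\mapsto(\lambda^{q^s}v)_s$, where $\lambda$ runs through an $\bF$-basis of $\bF_{q^m}$, define an isomorphism $N^{\oplus m}\cong N^{[m]}$.

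\begin{Remark}
Every $\tau$-sheaf on $\Spec R$ is a quotient of a free one. Thus the single Drinfeld module $t\mapsto\theta-x\tau+\tau^2$ over the affine line generates all crystals on noetherian affine $A$-schemes under pullbacks, tensor products, the functors $R^if_!$ and quotients.
\end{Remark}

\section{Euler characteristics of Kummer covers}\label{sec:euler}
\subsection{Preliminary notation}
Fix an embedding of the group of roots of unity of $\CI$ into $\mathbb{C}^{\times}$. A representation over $\CI$ of a finite group $\Delta$ of order prime to $p$ then has a Brauer character. Let $\Delta$ act on a variety $Y$, let $\mathbf{k}\subset\CI$ be a finite field, and let $V$ be a $\Delta$-equivariant constructible sheaf of $\mathbf{k}$-vector spaces on $Y$. We denote by
\[
\chi(Y,V):\Delta\longrightarrow\mathbb{C}
\]
the Brauer character of $\sum_i(-1)^iH^i_c(Y,V)\otimes_{\mathbf{k}}\CI$. We abbreviate $\chi(Y,\bF_p)$ to $\chi(Y)$. For each maximal ideal $\fp$ of $A$ we choose a root $\zeta_{\fp}\in\CI$, so that $A/\fp$ becomes a subfield of $\CI$.

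\subsection{Prescribing Hasse--Witt operators}
Let $\cL$ be a line bundle on a smooth projective curve $Z$ and let $Q$ be a power of $p$. A section $g$ of $\cL^{Q-1}$ defines the $Q$-linear endomorphism $\lambda\mapsto g\lambda^Q$ of $\cL^{-1}$. We denote by $\mathrm{HW}(g)$ the induced endomorphism of $H^1(Z,\cL^{-1})$.

\begin{Lemma}\label{lem:hasse-witt}
Assume that $Z$ is connected and that $\deg\cL>\max\{0,\deg\Omega^1_Z\}$. For all sufficiently large $Q$, every $Q$-linear endomorphism of $H^1(Z,\cL^{-1})$ is of the form $\mathrm{HW}(g)$.
\end{Lemma}
\begin{proof}
Put $\cW:=\Omega^1_Z\otimes\cL$ and let $(\omega_i)$ be a basis of $H^0(Z,\cW)$, the dual of $H^1(Z,\cL^{-1})$. A linear form on the space of $Q$-linear endomorphisms can be written as $\varphi\mapsto\sum_i\langle\omega_i,\varphi(\eta_i)\rangle$ with $\eta_i\in H^1(Z,\cL^{-1})$. By Serre duality, it vanishes on the image of the linear map $\mathrm{HW}$ if and only if
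\begin{equation}\label{eq:relation}
\sum_i\omega_i\eta_i^Q=0\quad\text{in }H^1(Z,\cW\otimes\cL^{-Q}).
\end{equation}
We must show that \eqref{eq:relation} forces all $\eta_i$ to vanish.

Let $w:=\deg\cW$, let $\cP$ be the bundle of principal parts of order $w$ of $\cW$, and let $\jmath:\cW\to\cP$ be the jet map. A nonzero global section of $\cW$ vanishes to order at most $w$ at any point. The $\cO_Z$-linear map
\[
\iota:H^0(Z,\cW)\otimes\cO_Z\longrightarrow\cP
\]
induced by $\jmath$ is therefore injective on every fibre, and its cokernel $\cR$ is locally free. Take $Q>w$ so large that $H^0(Z,\cR\otimes\cL^{-Q})=0$. Then $\iota\otimes\cL^{-Q}$ is injective on $H^1$.

Since $Q>w$, the map $\jmath$ commutes with multiplication by $Q$th powers. It thus extends to a map of abelian sheaves $\cW\otimes\cL^{-Q}\to\cP\otimes\cL^{-Q}$ which sends $\omega\otimes\lambda^Q$ to $\jmath(\omega)\otimes\lambda^Q$. Applying it to \eqref{eq:relation}, we find that $\iota$ kills the class $\sum_i\omega_i\otimes\eta_i^Q$. Hence $\eta_i^Q=0$ in $H^1(Z,\cL^{-Q})$ for all $i$.

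We conclude as in \cite{tango}. The cokernel of the Frobenius $\cO_Z\to\mathrm{Fr}_*\cO_Z$ embeds in $\mathrm{Fr}_*\Omega^1_Z$. So the kernel of $H^1(Z,\cL^{-1})\to H^1(Z,\cL^{-p})$ is a subquotient of $H^0(Z,\Omega^1_Z\otimes\cL^{-p})=0$. The same holds for the positive powers of $\cL$, and therefore $\eta_i=0$.
\end{proof}

The next proposition produces automorphisms without fixed points whose $p$-torsion Lefschetz number does not vanish.

\begin{Proposition}\label{prop:nonvanishing}
Let $Z\to U$ be a Galois \'etale cover of smooth connected affine curves, whose group $G=\langle\gamma\rangle$ has prime order $\ell\neq p$. There are a power $Q$ of $p$, a dense open $U'\subset U$ and an $\bF_Q^{\times}$-torsor $U''\to U'$ such that the $(G\times\bF_Q^{\times})$-torsor $Y:=Z\times_UU''$ over $U'$ satisfies
\[
\chi(Y)(\gamma,c)\neq0\quad\text{for some }c\in\bF_Q^{\times}.
\]
\end{Proposition}
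\begin{proof}
Let $\pi:\bar{Z}\to\bar{U}$ be the map of smooth compactifications and let $\phi$ be the number of fixed points of $\gamma$ on $\bar{Z}$. Take an effective divisor $D$ on $\bar{U}$ of large degree and put $\cL:=\pi^*\cO(D)$. Then Lemma~\ref{lem:hasse-witt} applies to $\cL$, and the dimension $e$ of
\[
H^1(\bar{Z},\cL^{-1})^G=H^1(\bar{U},\cO(-D))
\]
exceeds $\phi$. For large $Q$, choose $g$ such that $\mathrm{HW}(g)$ restricts to a bijection of this subspace and vanishes on the other isotypic components. This operator commutes with $G$. After averaging, we may assume that $g$ is $G$-invariant, so that it is a nonzero rational function on $\bar{U}$.

Let $\cK$ be the \'etale sheaf of fixed sections of $\lambda\mapsto g\lambda^Q$ on $\cL^{-1}$. By \ref{item:artin-schreier}, its stalks have dimension at most one over $\bF_Q$. Its cohomology is concentrated in degree $1$, where it is the trivial representation of $G$ of dimension $e$. Hence $\chi(\bar{Z},\cK)(\gamma)=-e$.

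Let $U'$ be the complement in $U$ of the support of $D$ and of the zeros of $g$, and let $Z'$ be its preimage. The difference $\chi(\bar{Z},\cK)-\chi(Z',\cK)$ is the character of $\bigoplus_{z\notin Z'}\cK_z$. Only the fixed points contribute to its value at $\gamma$, which is thus at most $\phi$ in absolute value. Consequently,
\[
\chi(Z',\cK)(\gamma)\neq0.
\]
On $Z'$, the sheaf $\cK$ is the pullback of the rank one local system attached to the $\bF_Q^{\times}$-torsor $U'':=\{gy^{Q-1}=1\}$ over $U'$. So $H^i_c(Z',\cK)$ is, $G$-equivariantly, an isotypic component of $H^i_c(Y,\bF_Q)$ for $\bF_Q^{\times}$. It follows that $\chi(Z',\cK)(\gamma)$ is a linear combination of the numbers $\chi(Y)(\gamma,c)$, and one of these is nonzero.
\end{proof}

\subsection{Independence of the prime}
\begin{Proposition}\label{prop:independence}
Let $M$ be a uniformizable $\tau$-sheaf on a smooth curve $U$, and let $Y\to U$ be a torsor under a finite abelian group $\Delta$ of order prime to $p$. If $H^1_c(Y,M)$ is uniformizable, then $\chi(Y,V_{\fp})$ does not depend on the maximal ideal $\fp$.
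\end{Proposition}
\begin{proof}
Let $\bar{Y}\to\bar{U}$ be the map of smooth compactifications. Multiply a torsion-free coherent extension of $M$ to $\bar{U}\times\Spec A$ by a high power of the ideal of the boundary, and pull it back to $\bar{Y}$. We obtain a $\Delta$-equivariant torsion-free extension $\bar{M}$ as in \ref{item:compute}. Put $N^i:=H^i(\bar{Y},\bar{M})$. This vanishes for $i\geq2$, and $N^0$ embeds in a finite sum of fibres of $M$. Thus all $N^i$ are uniformizable.

Write $\zeta:=\zeta_{\fp}$, and choose $m$ such that $\bF_{q^m}$ contains $\zeta$ and the values of all characters of $\Delta$. By \ref{item:artin-schreier}, we have $H^i_c(Y,V_{\fp})=H^i(\bar{Y},\bar{M}/\fp\bar{M})^{\tau}$. Hence $H^i_c(Y,V_{\fp})\otimes_{A/\fp}\CI$ is the stable part, for $\tau^m$, of the middle term in the exact sequence
\[
0\longrightarrow\operatorname{coker}(t-\zeta\mid N^i)\longrightarrow H^i\bigl(\bar{Y},\bar{M}/(t-\zeta)\bar{M}\bigr)\longrightarrow\ker(t-\zeta\mid N^{i+1})\longrightarrow0.
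\]
For a character $\kappa$ of $\Delta$, the isotypic component $N^i_{\kappa}$ is stable under $\tau^m$. It is uniformizable over $\bF_{q^m}$ by parts \ref{item:serre} and \ref{item:iterate} of Lemma~\ref{lem:uniformizable}. By part \ref{item:fibre}, the multiplicity of $\kappa$ in $\chi(Y,V_{\fp})$ is $\sum_i(-1)^i\sr N^i_{\kappa}$. This number depends neither on $m$ nor on $\fp$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We begin with a form of the theorem of the fixed part. The bound on poles in its proof is of the kind used by Gardeyn to study good reduction \cite{gardeyn}.

\begin{Lemma}\label{lem:fixed-part}
Let $U$ be a smooth connected variety with function field $L$, and let $M$ be a uniformizable $\tau$-sheaf on $U$. Assume that $\pi_1(U)$ fixes a nonzero vector of the Tate module $\varprojlim_nV_{(t^n)}$. Then there are a nonzero $\tau$-module $N$ over $\CI$, free of rank $\br N$, and an injective morphism $N\otimes_{\CI}L\to M_L$.
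\end{Lemma}
\begin{proof}
After shrinking $U$, we may assume that $U=\Spec R$ and $M=R[t]^r$, with $\tau(w)=\Phi w^{(1)}$. Write $\det\Phi=\sum_i\delta_it^i$. At every $x\in U(\CI)$ this polynomial is a unit of $\CI\langle t\rangle$. So $\delta_0\in R^{\times}$, and the regular functions $\delta_i/\delta_0$ are bounded, hence constant.

Let $v$ run through the valuations attached to the boundary divisors of a normal projective compactification of $U$. Since $\det\Phi\in\delta_0\CI[t]$, there is $c\geq0$ such that all coefficients of $\Phi^{-1}\in\mathrm{Mat}_r(R[\![t]\!])$ satisfy $v\geq-c$. The $\CI$-vector space
\[
W:=\{w\in R^r\mid v(w)\geq-c\text{ for all }v\}
\]
is finite-dimensional. By hypothesis, there is a nonzero $\xi=\sum_n\xi_nt^n\in R[\![t]\!]^r$ with $\xi^{(1)}=\Phi^{-1}\xi$. The number $a:=\min_{i\leq n}v(\xi_i)$ then satisfies $qa\geq a-c$, so that $a\geq-c$. Therefore $\xi\in W[\![t]\!]$.

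Put $N_0:=W[t]$ and $N_{i+1}:=\{w\in W[t]\mid\tau w\in N_i\}$. These form a decreasing sequence of saturated $\CI[t]$-submodules of $R[t]^r$ of finite rank. It becomes stationary at a $\tau$-stable free module $N$. Since $\sigma$ is an automorphism of $\CI[t]$ and of the flat $\CI[t]$-algebra $\CI[\![t]\!]$, the formation of the $N_i$ commutes with extension of scalars to $\CI[\![t]\!]$. Hence $\xi\in N\otimes_{\CI[t]}\CI[\![t]\!]$, and $N\neq0$.

Evaluation at finitely many points embeds $N$ in a sum of fibres of $M$. So $\tau$ is injective on $N$, and Lemma~\ref{lem:uniformizable} shows that $\br N$ is the rank of $N$. In particular, $N\otimes_{\CI[t]}\CI(\!(t)\!)$ has a basis of fixed vectors. Seen in $L(\!(t)\!)^r$, they are independent over the fixed field $\bF(\!(t)\!)$, hence over $L(\!(t)\!)$. This proves that $N\otimes_{\CI}L\to M_L$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
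Clearly \ref{item:all} implies \ref{item:curves}.

Assume that \ref{item:unipotent} fails. The kernel of the reduction of $\Gamma_M$ modulo $t$ has finite index, so it contains a matrix which is not unipotent. The characteristic polynomial of this matrix differs from $(T-1)^r$ modulo some maximal ideal $\fp\neq(t)$, and its order modulo $t\fp$ is then not a power of $p$. Taking a power, we find an element $\gamma$ of prime order $\ell\neq p$ in the monodromy group of $V_{t\fp}$ which is trivial modulo $t$.

Let $X'\to X$ be the connected Galois cover defined by this monodromy group, and put $G:=\langle\gamma\rangle$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{jouanolou}, applied to a smooth affine open subset of $X'/G$, there is a smooth affine curve $U$ in $X'/G$ whose preimage $Z$ in $X'$ is connected. On $U$, the sheaf $V_{(t)}$ is constant, whereas $V_{\fp}$ is given by a nontrivial representation of $G$ of dimension $r$. Let $\psi$ be its Brauer character. Then $\psi(\gamma)$ is a sum of $r$ roots of unity, not all equal to $1$, and so $\psi(\gamma)\neq r$.

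Let $Y$ and $c$ be given by Proposition~\ref{prop:nonvanishing}. Both sheaves become constant on $Y$, and we get
\begin{equation}\label{eq:different}
\chi(Y,V_{\fp})(\gamma,c)=\psi(\gamma)\cdot\chi(Y)(\gamma,c)\neq r\cdot\chi(Y)(\gamma,c)=\chi(Y,V_{(t)})(\gamma,c).
\end{equation}
By Proposition~\ref{prop:independence}, $H^1_c(Y,M)$ is not uniformizable. The same then holds for a connected component of $Y$, so that \ref{item:curves} fails. If $X$ is proper, $Y\to X$ extends to the smooth compactification $\bar{Y}$. The exact sequence of crystals
\[
\bigoplus_{y\in\bar{Y}\setminus Y}M_y\longrightarrow H^1_c(Y,M)\longrightarrow H^1(\bar{Y},M)
\]
and Lemma~\ref{lem:uniformizable} show that $H^1(\bar{Y},M)$ is not uniformizable either.

It remains to prove that \ref{item:unipotent} implies \ref{item:all}. We argue by noetherian induction on $Y$, which we may assume to be reduced. By \ref{item:exact} and Lemma~\ref{lem:uniformizable}, it suffices to find a nonempty open $U\subset Y$ such that all $H^i_c(U,M)$ are uniformizable. Take $U$ smooth and connected. By \ref{item:unipotent}, an open subgroup of $\pi_1(X)$ acts on the Tate module by unipotent matrices. So there is a connected Galois \'etale cover $\pi:U'\to U$ whose fundamental group acts unipotently.

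We claim that, after shrinking $U$, the $\tau$-sheaf $M|_{U'}$ has a finite filtration each graded piece of which is
\begin{enumerate}[label=$(\alph*)$]
\item of the form $N\otimes_{\CI}\cO_{U'}$ with $N$ uniformizable, or
\item killed by a nonzero element of $A$, or
\item nilpotent.
\end{enumerate}
We prove this by induction on the rank, for all uniformizable $\tau$-sheaves on $U'$ with unipotent Tate module. Let $L$ be the function field of $U'$. If the rank is positive, Kolchin's theorem provides a fixed vector, and Lemma~\ref{lem:fixed-part} gives a nonzero submodule $N\otimes_{\CI}L$ of $M_L$. Let $M'_L$ be its saturation over $L[t]$. The quotient $E:=M'_L/(N\otimes_{\CI}L)$ is finite-dimensional over $L$. For large $k$, the linearization of $\tau$ is bijective on the span $E'$ of $\tau^kE$, and $E/E'$ is nilpotent. Over a separable closure of $L$, the module $E'$ is spanned by its finitely many fixed vectors, so it is killed by a nonzero element of $A$. We spread out these submodules and shrink $U$ so that $M/M'$ is free. This quotient is uniformizable by Lemma~\ref{lem:uniformizable}, its Tate module is a quotient of that of $M$, and its rank is smaller. The claim follows.

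Let $\mathcal{I}$ be the ideal of the boundary in a compactification $\bar{U}'$ of $U'$. By \ref{item:compute}, the cohomology of a piece of type $(a)$ is $N\otimes_{\CI}H^i(\bar{U}',\mathcal{I})$, which is a sum of copies of $N$ and of a nilpotent module. The cohomology of a piece of type $(b)$ is represented by a module of finite dimension over $\CI$. That of a piece of type $(c)$ vanishes. Hence all $H^i_c(U',M)$ are uniformizable.

Finally, as $\pi$ is Galois, the \v{C}ech resolution $0\to M|_U\to\mathcal{C}^0\to\mathcal{C}^1\to\cdots$ attached to $\pi$ consists of finite sums of copies of $\pi_*\pi^*M$. By \ref{item:exact}, $H^i_c(U,M)$ is then an iterated extension of subquotients of the uniformizable crystals $H^{i-j}_c(U,\mathcal{C}^j)$, for $0\leq j\leq i$. It is therefore uniformizable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:drinfeld}]
Here \emph{isotrivial} means that the Drinfeld module $\varphi$ descends to $\CI$ over a finite extension of the function field of $X$. In that case its Tate module has finite monodromy, and $\Gamma_M$ is finite.

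Conversely, assume that $\Gamma_M$ is virtually unipotent. After replacing $X$ by a finite \'etale cover, Lemma~\ref{lem:fixed-part} gives a nonzero submodule $N\otimes_{\CI}L$ of $M_L=L[\tau]$. A nonzero left ideal of $L[\tau]$ has finite codimension, so $N$ has the same rank $r$ as $M$. The monodromy of the Tate module is then trivial. Write locally $\varphi_t=\theta+g_1\tau+\cdots+g_r\tau^r$, and consider the regular functions
\[
J_i:=g_i^{q^r-1}/g_r^{q^i-1}.
\]
On any smooth curve mapping to $X$, Takahashi's criterion \cite{takahashi} shows that $\varphi$ has good reduction at the points at infinity, so that the $J_i$ have no poles there. The $J_i$ are therefore constant on every such curve, hence on $X$. After normalizing $g_r=1$ over a finite extension of $L$, all $g_i$ lie in $\CI$.
\end{proof}

\section{Betti cohomology of projective curves}\label{sec:projective}
Drinfeld modules over a proper base are isotrivial, so Corollary~\ref{cor:projective} requires other families. Let $D$ be a quaternion division algebra over $\bF(t)$ which splits at $\infty$, and let $\mathcal{D}$ be a maximal order. Let $X$ be a connected component over $\CI$ of a modular curve of $\mathcal{D}$-elliptic sheaves with nontrivial level. It is smooth and projective \cite{lrs}, and it carries a family $M$ of $t$-motives of rank $4$. The analytic theory \cite{blum-stuhler,taelman,papikian} identifies $X^{\an}$ with the quotient of Drinfeld's half-plane by an infinite arithmetic subgroup $\Gamma\subset D^{\times}$. Over the half-plane, the family is uniformized by a fixed lattice in $D$, on which $\Gamma$ acts by multiplication. Thus $M$ is uniformizable and $\Gamma_M\cong\Gamma$. As $D$ has no unipotent element other than $1$, the group $\Gamma_M$ is not virtually unipotent.

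\begin{proof}[Proof of Corollary~\ref{cor:projective}]
Apply the first part of the proof of Theorem~\ref{thm:main} to $(X,M)$. It gives a smooth projective curve $\bar{Y}$ over $X$, possibly disconnected, with an action of $\Delta=G\times\bF_Q^{\times}$ over $X$, such that $H^1(\bar{Y},M)$ is not uniformizable. Passing from $Y$ to $\bar{Y}$ adds $r$ times the permutation character of $\bar{Y}\setminus Y$ to both sides of \eqref{eq:different}. Hence
\[
\chi(\bar{Y},V_{\fp})\neq\chi(\bar{Y},V_{(t)}).
\]
These characters can be computed on $\bar{Y}^{\an}$, by Berkovich's comparison theorem for cohomology with compact support of torsion sheaves \cite[Theorem~7.1.1]{berkovich}.

Suppose that $\bigoplus_iH^i(\bar{Y}^{\an},\Lambda_M)$ is finitely generated over $A$. For a character $\kappa$ of $\Delta$, let $b^i_{\kappa}$ be the rank over $\CI[t]$ of the $\kappa$-isotypic component of $H^i(\bar{Y}^{\an},\Lambda_M)\otimes_{\bF}\CI$. For any maximal ideal $\mathfrak{q}$, multiplication by a generator gives an exact sequence
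\[
0\longrightarrow\Lambda_M\longrightarrow\Lambda_M\longrightarrow V_{\mathfrak{q}}^{\an}\longrightarrow0.
\]
Its long exact sequence shows that the multiplicity of $\kappa$ in $\chi(\bar{Y},V_{\mathfrak{q}})$ is $\sum_i(-1)^ib^i_{\kappa}$. This does not depend on $\mathfrak{q}$, a contradiction.
\end{proof}

\end{document}
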